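\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Spectral averaging for Jacobi matrices\\ on the scale of the localization length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Uu}{{\cal U}}

\begin{document}

\maketitle

\begin{abstract}
The spectral measure of a Jacobi matrix is averaged over a random potential of strength $\lambda$ on its first $N$ sites, all other coefficients being arbitrary. The averaged density is shown to obey matching upper and lower bounds, uniformly as $\lambda\to0$, precisely when $N$ is at least of the order of the localization length. This proves a conjecture of del Rio, Martinez and Schulz-Baldes. The bounds include the band center and the band edges. They hold for every compactly supported H\"older continuous single-site law, and H\"older continuity is necessary. An asymptotic formula for the density and two-sided Wegner estimates of the correct order are deduced.
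\end{abstract}

\section{Introduction}

Averaging over finitely many potential values can make the spectral measure of a Jacobi matrix equivalent to the Lebesgue measure, whatever the remaining coefficients are. Del Rio, Martinez and Schulz-Baldes \cite[Theorem 2]{dRMS} proved this on compact subintervals of $(-2+\frac\lambda2,2-\frac\lambda2)$, for sufficiently many values uniformly distributed in $[-\frac\lambda2,\frac\lambda2]$ with $\lambda<4$. Their lower bound on the density vanishes as $\lambda\to0$, as do the bounds on the density of states in \cite{Weg,HM}. They conjectured that averaging over $C\lambda^{-2}$ sites gives a lower bound independent of $\lambda$.

Our main result, Theorem \ref{theo-main}, proves this in a sharp form. Set
\begin{equation}
\label{eq-scales}
\kappa\;=\;\bigl(|4-E^2|+\lambda^{4/3}\bigr)^{1/2}\;,\qquad \ell\;=\;\kappa^2\lambda^{-2}\;.
\end{equation}
For small $\lambda$ and $|E|\leq 2+\Oo(\lambda^{4/3})$, the averaged density lies between two constant multiples of $\kappa$ once the number of random sites exceeds any fixed fraction of $\ell$. Both bounds fail for $o(\ell)$ sites. The single-site law may be singular, and its H\"older exponent may be arbitrarily small.

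The closest later work is by Li, Pham, Pham and Shen \cite{LPPS}. They obtain absolute continuity of the averaged measure for laws of H\"older exponent larger than $\frac12$, with an explicit number of sites. Here the threshold $\frac12$ is removed and the density is bounded on both sides, but the number of sites is not explicit. Jacobi matrices with matrix entries are treated in \cite{SS2}. For the density of states at weak disorder there are expansions at special fixed energies \cite{CK}, H\"older estimates with exponent tending to $1$ \cite{HV}, and, in any dimension, uniform upper bounds for a dense set of laws \cite{FH}. The scales \eqref{eq-scales} are familiar from \cite{DG,SS1}, and the diffusion limit of the transfer matrices is studied in \cite{KVV}. Ajanki and Huveneers \cite{AH} proved upper and lower bounds on the phase distribution of the disordered harmonic chain. There the law has a $C^1$ density and the coupling is proportional to the distance from the band edge.

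Section \ref{sec-formulas} expresses the averaged density through the transition density of the Pr\"ufer phase. Section \ref{sec-fixed} contains a smoothing estimate and the results at fixed coupling. Smoothing by products of transfer matrices goes back to Simon and Taylor \cite{ST}. Our proof follows the flattening and mixing scheme of Bourgain and Gamburd \cite{BG}, which was adapted to SL$(2,\RR)$ in \cite{BY} and applied to the Anderson-Bernoulli model in \cite{Bou}. Its one deep input is a lemma quoted from \cite{BIS}. Section \ref{sec-weak} deals with weak coupling, and Section \ref{sec-applic} gives applications.

\section{Basic formulas}
\label{sec-formulas}

On $\ell^2(\NN)$ consider
$$
(H\phi)_n\;=\;t_{n+1}\phi_{n+1}+V_n\phi_n+t_n\phi_{n-1}\;,\qquad\phi_0=0\;,
$$
where $t_n=1$ and $V_n=\lambda v_n$ for $n\leq N$, with $\lambda>0$. The coefficients $t_n>0$ and $V_n\in\RR$ with $n>N$ form the {\it tail}. It is only assumed to be in the limit point case. The $v_n$ are independent with a common compactly supported law $\nu$, normalized to have mean $0$ and variance $1$. The law is called $\alpha$-H\"older, $0<\alpha\leq 1$, if $\nu(I)\leq C|I|^\alpha$ for all intervals $I$. Let $\rho_v$ be the spectral measure of $H$ w.r.t. $|1\rangle$ and put $\rho_{\lambda,N}=\EE\,\rho_v$.

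\subsection{Green's function}

Let $\Tt^z_n=\left(\begin{smallmatrix}z-\lambda v_n&-1\\1&0\end{smallmatrix}\right)$ act on the upper half-plane $\CC_+$ by M\"obius transformations. Let $m(z)$ be $t_{N+1}^2$ times the Green's function at site $N+1$ of the restriction of $H$ to $n>N$. By Schur's complement formula,
\begin{equation}
\label{eq-Green}
\langle1|(H-z)^{-1}|1\rangle\;=\;\frac{-1}{\Tt_1^z\cdots\Tt_N^z\cdot\zeta(z)}\;,\qquad\zeta(z)=\frac{-1}{m(z)}\;.
\end{equation}
For $E\in\RR$ and $\zeta\in\CC_+$ define
$$
F_N^E(\zeta)=\frac1\pi\,\EE\,\Im m\,\frac{-1}{\Tt_1^E\cdots\Tt_N^E\cdot\zeta}\;,\qquad
f_N^-(E)=\inf_{\CC_+}F_N^E\;,\qquad f_N^+(E)=\sup_{\CC_+}F_N^E\;.
$$
The functions $f_N^\pm$ are the best bounds on the averaged density that hold for all tails.

\begin{proposi}
\label{prop-tail}
{\rm (i)} $f_N^-$ is non-decreasing and $f_N^+$ is non-increasing in $N$.

\noindent{\rm (ii)} If $f_N^+$ is locally bounded, then for every tail $\rho_{\lambda,N}$ is absolutely continuous, with a density between $f_N^-$ and $f_N^+$.

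\noindent{\rm (iii)} For all $E$ and $\zeta$ there is a tail for which $\rho_{\lambda,N}$ has a continuous density near $E$, with value $F_N^E(\zeta)$ at $E$.
\end{proposi}

\noindent{\bf Proof.} Item (i) follows from $F^E_{N+1}(\zeta)=\EE\,F^E_N(\Tt^E_{N+1}\cdot\zeta)$. For (ii), replace $\zeta(z)$ by $\zeta(z+\imath\eta)$ in \eqref{eq-Green}. This gives the Borel transform of a probability measure, and it is continuous up to the real axis. As $\eta\downarrow0$ it converges pointwise in $\CC_+$ to \eqref{eq-Green}. After averaging, one has in the weak sense
\begin{equation}
\label{eq-weak}
\rho_{\lambda,N}(dE)\;=\;\lim_{\eta\downarrow0}\;F_N^E(\zeta(E+\imath\eta))\,dE\;,
\end{equation}
which implies (ii). For (iii) take $t_n=1$ and $V_n=E$ for $n\geq N+2$. Then $\zeta(z)$ extends continuously to the real axis near $E$, and $\zeta(E)=(E-V_{N+1}+\imath)/t_{N+1}^2$ can be any point of $\CC_+$. \hfill$\Box$

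\subsection{Pr\"ufer phases}

Fix $E\in\RR$ and any $k\in(0,\pi)$. Parametrize $\RR\cup\{\infty\}$ by $\theta\in\TT=\RR/\pi\ZZ$ through
\begin{equation}
\label{eq-coord}
x(\theta)\;=\;\cos k+\sin k\,\cot\theta\;=\;\frac{\sin(\theta+k)}{\sin\theta}\;.
\end{equation}
Let $R_k$ be the rotation by $k$. The action of $\Tt^E_n$ becomes the action on the direction of $(\cos\theta,\sin\theta)^t$ of
$$
g_n=\begin{pmatrix}1&-w_n\\0&1\end{pmatrix}R_k\;,\qquad w_n=\epsilon v_n+b\;,\qquad
\epsilon=\frac{\lambda}{\sin k}\;,\qquad b=\frac{2\cos k-E}{\sin k}\;.
$$
We use the same letter for a matrix and the induced map of $\TT$, and set $G_n=g_n\cdots g_1$. If $\Phi_w$ is the flow on $\RR$ of $X=\sin^2\theta\,\partial_\theta$, the modified Pr\"ufer phases are
\begin{equation}
\label{eq-chain}
\theta_n\;=\;\Phi_{w_n}(\theta_{n-1}+k)\;.
\end{equation}
When it exists, $p_n(\theta,\cdot)$ denotes the density of $\theta_n$ mod $\pi$, given $\theta_0=\theta$. Since $p_{n+1}(\theta,y)=\EE\,p_n(g_1\theta,y)$, upper and lower bounds on $p_n(\cdot,y)$ persist for all larger $n$. Let $\omega_\zeta$ be the Cauchy law $\frac1\pi\Im m\frac1{x-\zeta}\,dx$, transported to $\TT$ by \eqref{eq-coord}.

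\begin{proposi}
\label{prop-kernel}
If $p_N$ exists and is continuous on $\TT^2$, then
$$
F_N^E(\zeta)\;=\;\sin k\int\omega_\zeta(d\theta)\;p_N(\theta,-k)\;.
$$
Hence $F_N^E$ extends continuously to $\RR$, and $f_N^-(E)$ and $f_N^+(E)$ are the minimum and the maximum of $\sin k\;p_N(\cdot,-k)$.
\end{proposi}

\noindent{\bf Proof.} A matrix $\Tt\in\,$SL$(2,\RR)$ maps the Cauchy law with pole $\zeta$ to the one with pole $\Tt\cdot\zeta$. So if $x$ is independent of $v$ and Cauchy distributed with pole $\zeta$, then $\Tt_1^E\cdots\Tt_N^E\cdot x$ has a continuous density with value $F_N^E(\zeta)$ at $0$. Reversing the order of the factors does not change its law. Finally $x(-k)=0$ and $|x'(-k)|=1/\sin k$. \hfill$\Box$

\subsection{Transition operators}

Let $W^s$ be the Sobolev space on $\TT$ with norm $\|f\|_s=\|(1-\partial^2)^{s/2}f\|_{L^2}$, and write $\|\cdot\|_{s\to s'}$ for operator norms. With $w=w_1$, put
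$$
Sf=f(\cdot+k)\;,\quad Qf=\EE\,f\circ\Phi_w\;,\quad P=SQ\;,\quad\tilde Pf=S\,\EE\,(\Phi_w'\;f\circ\Phi_w)\;.
$$
Then $P$ is the transition operator of \eqref{eq-chain}, and $(Pf)'=\tilde Pf'$.

\begin{proposi}
\label{prop-Sobolev}
For $s\in\RR$, with $C$ depending only on $s$ and a bound on $|w|$,
$$
\|P\|_{s\to s},\;\|\tilde P\|_{s\to s}\leq1+C(|b|+\epsilon^2)\;,\qquad\|Q-1\|_{s+2\to s}\leq C(|b|+\epsilon^2)\;.
$$
If $b=0$, then $\|Q-1-\frac12\epsilon^2X^2\|_{s+3\to s}\leq C\,\EE|w|^3$.
\end{proposi}

\noindent{\bf Proof.} Let $A^\gamma_wf=(\Phi_w')^\gamma f\circ\Phi_w$ for $\gamma=0,1$. For integer $s\geq0$, the chain rule and a change of variables give
$$
\|A^\gamma_wf\|_s^2\;=\;\sum_{i,j\leq s}\int d\theta\;a_{ij}(w,\theta)\,f^{(i)}\overline{f^{(j)}}
$$
with smooth $a_{ij}$. Expanding at $w=0$ yields $\EE\|A_w^\gamma f\|_s^2\leq(1+C|\EE w|+C\EE w^2)\|f\|_s^2$. This proves the first bound for such $s$. Negative integers follow from $(A_w^\gamma)^*=A_{-w}^{1-\gamma}$, and all other $s$ by interpolation. In the same way each $A^0_w$ is bounded on $W^s$. The remaining bounds then follow from Taylor's formula and $\partial_w^jA^0_w=A^0_wX^j$. \hfill$\Box$

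\vspace{.2cm}

The map $y\mapsto\delta_y\in W^{-1}$ is continuous. Hence if $\|P^n\|_{-5\to5}\leq C$, then $p_n(\theta,y)=(P^n\delta_y)(\theta)$ exists and is continuous, and
\begin{equation}
\label{eq-kernel}
\|p_n(\cdot,y)\|_{5}\leq C'\;,\qquad\int d\theta\;p_n(\theta,y)=(P^{*n}1)(y)\geq\bigl(\min_\theta\EE\,\Phi_{-w}'(\theta)\bigr)^n\;.
\end{equation}

\section{Spectral averaging at fixed coupling}
\label{sec-fixed}

\begin{theo}
\label{theo-fixed}
Let $\lambda>0$ be arbitrary.

\noindent{\rm (i)} If $\nu$ is $\alpha$-H\"older, there is $N_0$, depending only on $\alpha$, such that $f_N^+$ is locally bounded on $\RR$ for $N\geq N_0$. For every tail, $\rho_{\lambda,N}$ then has the density $F_N^E(\zeta(E+\imath0))$.

\noindent{\rm (ii)} If moreover $I\subset(-2,2)+\lambda\,{\rm supp}\,\nu$ is compact, there are $N_1$ and $c>0$ with $f_N^-\geq c$ on $I$ for all $N\geq N_1$.

\noindent{\rm (iii)} Conversely, if $f_N^+(E)<\infty$ for a single $N$ and $E$, then $\nu$ is $\frac1N$-H\"older.
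\end{theo}

In the setting of \cite{dRMS} this gives equivalence to the Lebesgue measure on compact subsets of $(-2-\frac\lambda2,2+\frac\lambda2)$, for every $\lambda$. The range in (ii) is maximal up to finitely many points. Indeed, for a tail with $t_n=1$ and $V_n\in\lambda\,{\rm supp}\,\nu$, the spectrum lies in $[-2,2]+\lambda\,{\rm supp}\,\nu$.

\vspace{.2cm}

We first recall the result from \cite{BIS}. Embed PSL$(2,\RR)$ in the $3\times3$ matrices by the adjoint representation and use the Hilbert-Schmidt distance. Write $B_r$ for the ball of radius $r$ around the identity, ${\cal H}^{(r)}$ for the $r$-neighborhood of a set ${\cal H}$, and $\varphi_\delta$ for the uniform probability density on $B_\delta$ w.r.t. Haar measure.

\vspace{.2cm}

\noindent{\bf Flattening lemma} \cite[Lemma 4.1]{BIS}. {\it Given $a,\alpha>0$, there are $\beta,\gamma>0$ such that the following holds for all small $\delta>0$. Let $\mu$ be a symmetric probability measure on ${\rm PSL}(2,\RR)$, supported in $B_{\delta^{-\beta}}$, with $\|\mu*\varphi_\delta\|_{L^2}\geq\delta^{-a}$. Suppose $\mu*\mu({\cal H}^{(r)})\leq\delta^{-\gamma}r^\alpha$ for all $r\geq\delta$ and all proper closed connected subgroups ${\cal H}$. Then $\|\mu*\mu*\varphi_\delta\|_{L^2}\leq\delta^\gamma\|\mu*\varphi_\delta\|_{L^2}$.}

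\begin{proposi}
\label{prop-smooth}
For $\alpha\in(0,1]$ there is an integer $p=p(\alpha)$ with the following property. Let $g$ be a random matrix in ${\rm SL}(2,\RR)$ such that, for all $r>0$ and all unit vectors $u,u'\in\CC^2$,
\begin{equation}
\label{eq-nc}
\EE\,\|g\|^2\leq K\;,\qquad\PP\bigl(|\det(gu,u')|\leq r\bigr)\leq Kr^\alpha\;.
\end{equation}
Suppose $\Aa f=\EE\,f\circ g$ satisfies $\|\Aa\|_{s\to s}\leq K$ for $|s|\leq12$. Then $\|\Aa^p\|_{-5\to5}\leq C(\alpha,K)$.
\end{proposi}

\noindent{\bf Proof.} Take $\beta,\gamma$ from the lemma with $a=\frac1{16}$. Set $J=\lceil2/\gamma\rceil$, $q=2^J$ and $\eta=\min(\beta,\gamma,1)/(100q)$. We claim that
\begin{equation}
\label{eq-dyadic}
\|\Aa f\|_0\leq C\Lambda^{-\eta}\qquad\mbox{if }\;f=\sum_{\Lambda\leq|l|<2\Lambda}\hat f_l\,e^{2\imath l\theta}\;,\quad\|f\|_0=1\;.
\end{equation}
Dyadic summation then gives $\|\Aa\|_{-\eta/2\to0}\leq C$. Interpolation with $\|\Aa\|_{2s\to2s}\leq K$ gives $\|\Aa\|_{s-\eta/4\to s}\leq C$ for $|s|\leq6$, so that $p=\lceil40/\eta\rceil$ works. In proving \eqref{eq-dyadic} we may take $\Lambda$ large in terms of $\alpha$ and $K$.

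{\it Reduction to unitary operators.} Let $\psi(\theta)=\|g(\cos\theta,\sin\theta)^t\|$, so that $g'=\psi^{-2}$. The operators $\Uu(g)f=\sqrt{g'}\,f\circ g$ are unitary, $\Uu(g)\Uu(h)=\Uu(hg)$, and $f\circ g=\psi\,\Uu(g)f$. Since $\psi''+\psi=\psi^{-3}>0$, one has $\int|\psi''|\leq2\int\psi$. The Fourier coefficients of $\psi$ are thus bounded by $C\|g\|/(1+l^2)$. Let $\mu$ be the law of $g$ conditioned on $\|g\|\leq\Lambda^\eta$, an event of probability at least $\frac12$. Expanding $\psi$ on this event gives
\begin{equation}
\label{eq-reduce}
\|\Aa f\|_0\leq K\Lambda^{-\eta}+C\Lambda^\eta\sup_{|c|\leq1}\|D_cf\|_0\;,\qquad D_c=\int\mu(dg)\,c(g)\,\Uu(g)\;,
\end{equation}
where $c$ runs over measurable functions. Let $\tilde\mu$ be the law in PSL$(2,\RR)$ of $gh^{-1}$, with $g,h$ independent of law $\mu$. It is symmetric. Jensen's inequality for the spectral measure of $D_c^*D_c$ shows that
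\begin{equation}
\label{eq-power}
\|D_cf\|_0^{2q}\leq\langle f|(D_c^*D_c)^qf\rangle\leq\int\tilde\mu^{*q}(dx)\,\Theta(x)\;,\qquad\Theta(x)=|\langle f|\,\Uu(x)f\rangle|\;.
\end{equation}

{\it Flattening.} Put $\delta=\Lambda^{-2}$ and $R=\Lambda^{2q\eta}$. For $1\leq j\leq q$ the measure $\tilde\mu^{*j}$ is carried by $\{\|x\|\leq R\}\subset B_{\delta^{-\beta}}$. A proper closed connected subgroup ${\cal H}$ is solvable, so it has a common unit eigenvector $u\in\CC^2$. Let $\|x\|\leq R$ and let $x$ be within distance $r$ of $h\in{\cal H}$. Then $x^{-1}h\in B_{CR^2r}$. If $R^2r$ is small, this implies $h=\pm x+\Oo(R^3r)$, and so $|\det(xu,u)|\leq CR^3r$. Otherwise the last bound is trivial. Under $\tilde\mu^{*j}$ one has $x=gy$, with $g$ of law $\mu$ and independent of $y$, and $\|yu\|\geq1/R$. Hence by \eqref{eq-nc}
$$
\tilde\mu^{*j}({\cal H}^{(r)})\;\leq\;2K(CR^4r)^\alpha\;\leq\;\delta^{-\gamma}r^\alpha\;.
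$$
The norms $\|\tilde\mu^{*2^i}*\varphi_\delta\|_{L^2}$, $0\leq i\leq J$, are non-increasing and at most $C\delta^{-3/2}$. By the lemma each step gains a factor $\delta^\gamma$ as long as they exceed $\delta^{-1/16}$. Therefore
\begin{equation}
\label{eq-flat}
\|\tilde\mu^{*q}*\varphi_\delta\|_{L^2}\;\leq\;\Lambda^{1/8}\;.
\end{equation}

{\it Mixing.} Write $x=R_\phi\,d_s\,R_{\phi'}$ with $d_s={\rm diag}(e^s,e^{-s})$, $s\geq0$. Haar measure is a multiple of $\sinh(2s)\,ds\,d\phi\,d\phi'$. By Parseval's identity, the mean of $\Theta^2$ over $\phi,\phi'$ is at most $C\max|I_{jl}|^2$, where $\Lambda\leq|j|,|l|<2\Lambda$ and
$$
I_{jl}=\int_0^\pi d\theta\;e^{2\imath(l\,d_s(\theta)-j\theta)}\sqrt{d_s'(\theta)}\;,\qquad d_s'(\theta)=\frac1{\cosh2s+\sinh2s\,\cos2\theta}\;.
$$
Let $s\geq\Lambda^{-1/4}$ and $e^s\leq2R$. The set $|\sin2\theta|\leq\Lambda^{-1/4}$ contributes at most $CR\Lambda^{-1/4}$ to $I_{jl}$. On each of the two remaining intervals $\sqrt{d'_s}$ is monotone and at most $2R$, while $|l\,d_s''|\geq c\Lambda^{1/2}R^{-4}$. Van der Corput's second derivative estimate gives $|I_{jl}|\leq CR^3\Lambda^{-1/4}$. The sets $s\leq\Lambda^{-1/4}$ and $e^s\leq2R$ have Haar measure $\Oo(\Lambda^{-1/2})$ and $\Oo(R^2)$. Since $\Theta\leq 1$, it follows that
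$$
\int_{\|x\|\leq2R}dx\;\Theta(x)^2\;\leq\;CR^8\Lambda^{-1/2}\;.
$$
For $y\in B_\delta$ one has $|\Theta(xy)-\Theta(x)|\leq\|\Uu(y)^*f-f\|_0\leq C\delta\Lambda$. Now \eqref{eq-power}, \eqref{eq-flat} and the Cauchy-Schwarz inequality yield
$$
\|D_cf\|_0^{2q}\;\leq\;C\Lambda^{-1}+CR^4\Lambda^{-1/8}\;\leq\;C\Lambda^{-1/25}\;\leq\;C\Lambda^{-4q\eta}\;,
$$
because $R\leq\Lambda^{1/50}$. Inserting this in \eqref{eq-reduce} proves \eqref{eq-dyadic}. \hfill$\Box$

\vspace{.2cm}

H\"older continuity enters through the next fact.

\begin{proposi}
\label{prop-two}
Let $\nu$ be $\alpha$-H\"older and $Z=c_0+c_1v_1+c_2v_2+c_3v_1v_2$ with complex coefficients, not all zero. Then $\PP(|Z|\leq r\max|c_i|)\leq Cr^{\alpha/2}$, with $C$ depending only on $\nu$.
\end{proposi}

\noindent{\bf Proof.} Let $|v_1|\leq L$, $r<\frac12$ and $(c,c')\neq0$. The event $|c+c'v_1|\leq r\max(|c|,|c'|)$ is empty if $|c|>2L|c'|$. Otherwise it confines $v_1$ to an interval of length $Cr$. So its probability is at most $Cr^\alpha$. Apply this with $\sqrt r$ in place of $r$, first to whichever of $c_0+c_1v_1$ and $c_2+c_3v_1$ contains the largest coefficient, and then to $Z$ as a function of $v_2$. \hfill$\Box$

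\vspace{.2cm}

\noindent{\bf Proof of Theorem \ref{theo-fixed}.} (i) Take $k=\frac\pi2$, let $E$ range over a compact set, and put $e=(1,0)^t$. For unit vectors $u,u'$, the polynomial $\det(g_2g_1u,u')$ has the form in Proposition \ref{prop-two}. Suppose it vanishes identically. Varying $v_2$ shows that $R_kg_1u$ is parallel to $e$ for all $v_1$. Varying $v_1$ then shows that $g_1u$ is parallel to $e$ as well, which is impossible. By compactness the largest coefficient is bounded below. Hence $G_2$ satisfies \eqref{eq-nc} with exponent $\alpha/2$. Propositions \ref{prop-Sobolev} and \ref{prop-smooth} give \eqref{eq-kernel} for $n=N_0=2p(\alpha/2)$, locally uniformly in $E$. The claims follow from Propositions \ref{prop-tail} and \ref{prop-kernel} and dominated convergence in \eqref{eq-weak}.

(ii) By \eqref{eq-kernel} there are $c,r>0$ such that, for each $E\in I$, one has $p_{N_0}(\cdot,-\frac\pi2)\geq c$ on some arc of length $r$. By compactness and Proposition \ref{prop-tail}(i), it suffices to find for each $E_0\in I$ an $n$ such that $\theta_n$ lies in any given arc of length $r$ with probability bounded below, uniformly in $\theta_0$ and in $E$ near $E_0$.

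Choose $v^*\in{\rm supp}\,\nu$ with $|E_0-\lambda v^*|<2$. For $v$ near $v^*$, the one-step matrix at $E_0$ is $g(v)=M_vR_{k(v)}M_v^{-1}$, where $2\cos k(v)=E_0-\lambda v$ and $M_v$ is continuous. Choose $L$ so large that the images of any point under the maps $M_{v^*}R_{\pi j/L}M_{v^*}^{-1}$, $1\leq j\leq L$, meet every arc of length $r/2$. As $\nu$ has no atoms, its support is uncountable in every neighborhood of $v^*$. So there are $v^1,\ldots,v^L\in{\rm supp}\,\nu$, arbitrarily close to $v^*$, with $\pi,k(v^1),\ldots,k(v^L)$ rationally independent. By Kronecker's theorem there is one $n$ for which each map $g(v^j)^n$ is uniformly within $r/8$ of $M_{v^*}R_{\pi j/L}M_{v^*}^{-1}$. If $E$ is close enough to $E_0$ and $v_1,\ldots,v_n$ are close enough to $v^j$, then $G_n$ is within $r/4$ of that map. Each of these $L$ events has positive probability, as required.

(iii) Let $v^*\in{\rm supp}\,\nu$, let $\Tt_*$ be the transfer matrix with potential value $\lambda v^*$, and put $\zeta=\Tt_*^{-N}\cdot(\imath r)$ with $r$ small. If all $|v_n-v^*|\leq r$, then $\Tt^E_1\cdots\Tt^E_N\Tt_*^{-N}={\bf 1}+\Oo(r)$. So $\Tt^E_1\cdots\Tt^E_N\cdot\zeta$ has modulus at most $Cr$ and imaginary part at least $r/2$. Hence $f_N^+(E)\geq c\,r^{-1}\nu([v^*-r,v^*+r])^N$, uniformly in $v^*$. \hfill$\Box$

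\section{Spectral averaging at weak coupling}
\label{sec-weak}

From now on $\nu$ is $\alpha$-H\"older for some $\alpha>0$, and $\kappa,\ell$ are given by \eqref{eq-scales}.

\begin{theo}
\label{theo-main}
Let $A,\tau_0>0$. There are $\lambda_0,c,C>0$, depending only on $\nu$, $A$ and $\tau_0$, such that the following holds for $\lambda\leq\lambda_0$ and $|E|\leq2+A\lambda^{4/3}$.

\vspace{.1cm}

\noindent{\rm (i)} If $N\geq\tau_0\ell$, then $\;c\,\kappa\leq f_N^-(E)\leq f_N^+(E)\leq C\kappa$.

\vspace{.1cm}

\noindent{\rm (ii)} If $N_0\leq N\leq\ell$, then $\;f_N^-(E)\leq C\kappa\,N/\ell\;$ and $\;f_N^+(E)\geq c\,\kappa\sqrt{\ell/N}$.
\end{theo}

Since $\ell\leq5\lambda^{-2}$, item (i) gives, for $N\geq5\tau_0\lambda^{-2}$ and every tail,
$$
c\,\sqrt{4-E^2+\lambda^{4/3}}\;\leq\;\frac{d\rho_{\lambda,N}}{dE}\;\leq\;C\,\sqrt{4-E^2+\lambda^{4/3}}\qquad\mbox{a.e. on }[-2,2]\;.
$$
The lower bound contains the conjecture of \cite{dRMS}, with an arbitrarily small constant in front of $\lambda^{-2}$.

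\vspace{.2cm}

The symmetry $(E,v,\zeta)\mapsto(-E,-v,-\overline\zeta)$ allows us to assume $E\geq0$. We choose
$$
k\;=\;\max\bigl\{\arccos\bigl(\min(\tfrac E2,1)\bigr),\;\lambda^{2/3}\bigr\}\;\in\;(0,\tfrac\pi2]\;.
$$
Either $b=0$, or $k=\lambda^{2/3}$ and $0\leq E-2\cos k\leq(A+1)\lambda^{4/3}$. In both cases
\begin{equation}
\label{eq-param}
\sin k\asymp\kappa\;,\quad\epsilon^{-2}\asymp\ell\;,\quad\epsilon^2\leq C\lambda^{2/3}\leq Ck\;,\quad|b|\leq C\epsilon^2\;,\quad E\geq2\cos k\;,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. By Proposition \ref{prop-Sobolev}, $P^n$ and $\tilde P^n$ are uniformly bounded on each $W^s$ as long as $n\epsilon^2$ is bounded. Below, $\lambda_0$ is decreased whenever necessary.

\subsection{Non-concentration of the transfer matrices}

\begin{proposi}
\label{prop-nc}
Fix $t>0$ and let $n=\lfloor t\epsilon^{-2}\rfloor$. For small $\lambda$, the matrix $G_n$ satisfies \eqref{eq-nc} with exponent $\alpha/240$ and with $K$ independent of $\lambda$ and $E$.
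\end{proposi}

\noindent{\bf Proof.} As $\EE\,g_1^*g_1={\bf 1}+\Oo(\epsilon^2)$, one has $\EE\|G_j\|^2\leq C$ for $j\leq n$. Let $\Omega_M(r)$ be the supremum of $\PP(|\det(G_Mu,u')|\leq r)$ over unit vectors $u,u'\in\CC^2$. Conditioning on $G_{n-M}$ and using $\|G_{n-M}u\|\geq\|G_{n-M}\|^{-1}$ gives $\Omega_n(r^2)\leq\Omega_M(r)+Cr^2$ for $M\leq n$. It is therefore enough to find, for each small $r$, some $M\leq n$ with
\begin{equation}
\label{eq-goal}
\Omega_M(r)\;\leq\;Cr^{\alpha/120}\;.
\end{equation}

Let $M\geq2$ and $\tau=M\epsilon^2\leq1$. The matrix $\bar g=\EE\,g_1$ has determinant $1$ and trace $E$, and $\|\bar g^{\pm j}\|\leq(1+|b|)^j\leq C$ for $j\leq M$. Up to a constant factor in $r$, we may thus study $Z=\det(\bar g^{-M}G_Mu,u')$. With $e=(1,0)^t$ put
$$
e_j=\bar g^{-j}e\;,\qquad a_j=\det(u,e_j)\;,\qquad a_j'=\det(u',e_j)\;,
$$
and let $\sigma^2$ be the larger of $\frac1M\sum_{j=1}^M|a_j|^2$ and $\frac1M\sum_{j=1}^M|a'_j|^2$. The matrix $\bar g^{-M}G_M$ is the ordered product of the maps $u\mapsto u+\epsilon v_j\det(u,e_j)e_j$. Hence
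$$
Z=\det(u,u')-\sum_{i\geq1}\epsilon^i\!\!\sum_{j_1<\cdots<j_i}\!\!v_{j_1}\cdots v_{j_i}\;a_{j_1}\det(e_{j_1},e_{j_2})\cdots\det(e_{j_{i-1}},e_{j_i})\,a'_{j_i}\;.
$$
Write $Z=Z_0+Z_1+Z_2$ for the parts of degree $0$, $1$ and at least $2$. The monomials are orthonormal, so
\begin{equation}
\label{eq-chaos}
\EE|Z_1|^2=\epsilon^2\sum_j|a_ja_j'|^2\leq C\tau\sigma^2\;,\qquad\EE|Z_2|^2\leq C\tau^2\sigma^4\sum_{i\geq0}\frac{(C\tau)^i}{i!}\leq C\tau^2\sigma^4\;.
\end{equation}

Next we bound $\sigma$ from below. Let $d=\min(\lfloor M/2\rfloor,\lfloor\pi/(2k)\rfloor)\geq1$, and let $U_{d-1}$ be the Chebyshev polynomial of the second kind. It is non-decreasing on $[\cos k,\infty)$. By the Cayley-Hamilton theorem and $E\geq2\cos k$,
$$
|\det(e_j,e_{j+d})|\;=\;U_{d-1}(\tfrac E2)\sin k\;\geq\;\sin(dk)\;\geq\;c\min(1,Mk)\;\geq\;c\,\tau\;.
$$
On the other hand $\det(e_j,e_{j+d})\,u=a_{j+d}e_j-a_je_{j+d}$. Thus $|a_j|+|a_{j+d}|\geq c\tau$ for all $j\leq M-d$, and so $\sigma\geq c\tau$.

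After multiplying $u'$ by a phase, $\|u-u'\|\leq\sqrt2\,|Z_0|$. Hence $|a_j-a_j'|\leq C|Z_0|$ and $\frac1M\sum_j|a_ja_j'|\geq\sigma^2-C|Z_0|\sigma$. So for some constant $c_0>0$ one of the following holds:
$$
{\rm (a)}\quad|Z_0|\geq c_0\sigma\;,\qquad\qquad{\rm (b)}\quad\frac1M\sum_j|a_ja_j'|^2\geq\frac{\sigma^4}4\;.
$$

If $r\leq\epsilon^{10}$, take $M=2$. In both cases $Z$ has a coefficient of modulus at least $c\epsilon^5$. Proposition \ref{prop-two} gives $\Omega_2(r)\leq C(r\epsilon^{-5})^{\alpha/2}\leq Cr^{\alpha/4}$, which implies \eqref{eq-goal}.

Now suppose $\tau^3\geq\epsilon$. In case (a), Chebyshev's inequality and \eqref{eq-chaos} give $\PP(|Z|\leq c_0\sigma/2)\leq C\tau$. In case (b), the real or the imaginary part of $Z_1$ has variance at least $\tau\sigma^4/8$. It is a sum of independent centered terms bounded by $C\epsilon$. Put $h=\tau^{3/4}\sigma^2\geq c\tau^3\geq c\epsilon$. The Berry-Esseen theorem and \eqref{eq-chaos} give
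$$
\PP(|Z|\leq h)\leq\PP(|Z_0+Z_1|\leq2h)+\PP(|Z_2|>h)\leq C\,\frac{h+\epsilon}{\tau^{1/2}\sigma^2}+C\tau^{1/2}\leq C\tau^{1/4}\;.
$$
Therefore $\Omega_M(c_1\tau^3)\leq C\tau^{1/4}$ for some constant $c_1\leq1$. Given a small $r>\epsilon^{10}$, choose the least $M$ with $c_1\tau^3\geq r^{1/10}$. Then $\tau^3\geq\epsilon$ and $\tau\leq Cr^{1/30}\leq\min(t,1)$. Hence $M\leq n$ and $\Omega_M(r)\leq Cr^{1/120}$, which proves \eqref{eq-goal}. \hfill$\Box$

\vspace{.2cm}

Given $0<\tau_1<\tau_2$, apply Proposition \ref{prop-nc} with $t=\tau_1/p(\alpha/240)$. Together with Propositions \ref{prop-Sobolev} and \ref{prop-smooth} it yields
\begin{equation}
\label{eq-smooth}
\|P^n\|_{-5\to5}\;\leq\;C(\tau_1,\tau_2)\qquad\mbox{for }\;\tau_1\leq n\epsilon^2\leq\tau_2\;.
\end{equation}

\subsection{Upper and lower bounds}

The lower bound comes from estimating one variance in two ways. As in \cite{dRMS}, a small shift of the energy is used to turn the phase. Here the shift is produced by tilting the law $\nu$, at a cost that stays bounded as $\lambda\to0$.

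\vspace{.2cm}

\noindent{\bf Proof of Theorem \ref{theo-main}.} (i) By Proposition \ref{prop-kernel} it suffices to show that
\begin{equation}
\label{eq-twosided}
c\;\leq\;p_N(\theta,y)\;\leq\;C\qquad\mbox{for all }\theta,y\in\TT\mbox{ and }N\geq\tau_0\ell\;.
\end{equation}
Let $n=\lfloor\tau_0\ell/2\rfloor$, so that $n\epsilon^2\asymp1$. It is enough to treat $p_{2n}$. The upper bound follows from \eqref{eq-smooth} and \eqref{eq-kernel}. For the lower bound fix $\theta_0,y$ and put $\chi=p_n(\cdot,y)$. By \eqref{eq-kernel}, $\|\chi\|_5\leq C$ and $\int\chi\geq(1-C\epsilon^2)^n\geq c$. Define on $\RR$
$$
\Psi(\theta)\;=\;\int_0^\theta\chi\;\Big/\int_0^\pi\chi\;,\qquad\mbox{so that}\qquad|\Psi(\theta)-\theta/\pi|\leq1\;.
$$

We first bound the variance of $\Psi(\theta_n)$ from above. Let $\Psi_j=P^j\Psi$ for $j\leq n$. Then $\Psi_j'=\tilde P^j\chi/\int\chi$, so $|\Psi_j''|\leq C$ by Proposition \ref{prop-Sobolev}. The Cauchy-Schwarz inequality gives $(\tilde Pf)^2\leq(1+C\epsilon^2)P(f^2)$ for real $f$. Hence
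$$
(\Psi_j')^2\;\leq\;C\,P^j(\chi^2)\;\leq\;C\,P^j\chi\;.
$$
The sequence $\Psi_{n-j}(\theta_j)$, $0\leq j\leq n$, is a martingale. Given $\theta_{j-1}$, the phase $\theta_j$ ranges over an interval of length at most $C\epsilon$. So the $j$th increment is bounded by $C\epsilon|\Psi'_{n-j}(\theta_j)|+C\epsilon^2$. As $\EE\,(P^{n-j}\chi)(\theta_j)=p_{2n}(\theta_0,y)$ for every $j$, summing the squares gives
\begin{equation}
\label{eq-var}
{\rm Var}\,\Psi(\theta_n)\;\leq\;C\,\bigl(p_{2n}(\theta_0,y)+\epsilon^2\bigr)\;.
\end{equation}

We now bound the variance from below. Since $|\Phi_w(\theta)-\theta-w\sin^2\theta|\leq w^2$,
\begin{equation}
\label{eq-mean}
|\EE\,\theta_n-\theta_0-nk|\;\leq\;n\,(|\EE w|+\EE w^2)\;\leq\;C\;.
\end{equation}
Let $\hat k=k+B/n$, with a constant $B>0$ to be chosen, and $\xi=(E-2\cos\hat k)/\lambda$. For $\lambda$ small in terms of $B$, one has $\hat k<\pi$ and $\sin\hat k\geq\frac12\sin k$. Moreover, by \eqref{eq-param},
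$$
\lambda|\xi|\;\leq\;|b|\sin k+\frac{2B}n\Bigl(\sin k+\frac Bn\Bigr)\;\leq\;C_B\,\epsilon^2\sin k\;,
$$
that is, $|\xi|\leq C_B\epsilon$. For small $\lambda$, therefore, $(1+\xi v)\nu(dv)$ is a probability measure with mean $\xi$ and variance at most $2$. Let $\hat\EE$ be the expectation when all $v_j$ have this law.

Describe the same orbit in the coordinate \eqref{eq-coord} with $\hat k$ in place of $k$. This gives phases $\hat\theta_j$ obeying \eqref{eq-chain} with $\hat k$ and $\hat w_j=\lambda(v_j-\xi)/\sin\hat k$. Here $\hat\EE\,\hat w_j=0$ and $\hat\EE\,\hat w_j^2\leq8\epsilon^2$. The change of coordinate lifts to an increasing bijection of $\RR$ fixing $\pi\ZZ$ pointwise. It conjugates the two recursions, because each step in \eqref{eq-chain} is the unique lift mapping $0$ into $(0,\pi)$. Hence $|\hat\theta_j-\theta_j|<\pi$ for all $j$. The argument for \eqref{eq-mean} now gives
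$$
|\hat\EE\,\theta_n-\theta_0-nk-B|\;\leq\;2\pi+8n\epsilon^2\;.
$$
It follows that $\hat\EE\,\Psi(\theta_n)-\EE\,\Psi(\theta_n)\geq B/\pi-C$ with $C$ independent of $B$. Fix $B$ so that this is at least $1$. The density $D=\prod_{j\leq n}(1+\xi v_j)$ satisfies $\EE D^2=(1+\xi^2)^n\leq C$. As in the Chapman-Robbins inequality,
$$
1\;\leq\;\EE\,\bigl[D\,\bigl(\Psi(\theta_n)-\EE\,\Psi(\theta_n)\bigr)\bigr]\;\leq\;C\,\bigl({\rm Var}\,\Psi(\theta_n)\bigr)^{1/2}\;.
$$
With \eqref{eq-var} this shows $p_{2n}(\theta_0,y)\geq c-\epsilon^2$, and \eqref{eq-twosided} follows for small $\lambda$.

(ii) The kernel $p_N$ is continuous by the proof of Theorem \ref{theo-fixed}, since a change of $k$ is a smooth change of coordinate. Let $\chi=p_N(\cdot,-k)$. Again $\int\chi\geq c$. Telescoping and Proposition \ref{prop-Sobolev} give $\|P^{*N}-S^{-N}\|_{3\to1}\leq CN\epsilon^2$. For $\varphi(\theta)=\sin^2(\theta+(N+1)k)$ one has $(S^{-N}\varphi)(-k)=0$, and so
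$$
\int\chi\,\varphi\;=\;(P^{*N}\varphi)(-k)\;\leq\;CN\epsilon^2\;.
$$
This implies $\min\chi\leq CN\epsilon^2$. It also implies that half of the mass of $\chi$ lies in $\{\varphi\leq C'N\epsilon^2\}$, a set of measure at most $C\epsilon\sqrt N$. Hence $\max\chi\geq c/(\epsilon\sqrt N)$. Proposition \ref{prop-kernel} and \eqref{eq-param} conclude the proof. \hfill$\Box$

\subsection{Asymptotics of the averaged density}

Outside windows of width $\Oo(\lambda^2)$ at the band center and $\Oo(\lambda^{4/3})$ at the band edges, the density can be computed.

\begin{theo}
\label{theo-asymp}
Let $\tau_0>0$. For $E=2\cos k$ with $k\in(0,\pi)$, $k\neq\frac\pi2$, set
$$
t=\frac{N\lambda^2}{\sin^2k}\;,\qquad\Gamma=\frac\lambda{\sin k}+\frac{\lambda^2}{\sin^2k\;|\sin2k|}\;.
$$
There is $\Gamma_0>0$ such that, for $\Gamma\leq\Gamma_0$, $t\geq\tau_0$ and $\zeta\in\CC_+\cup\RR$,
$$
F_N^E(\zeta)=\frac{\sin k}\pi\left[1+2\,\Re e\sum_{l\geq1}e^{-\frac34l^2t}\left(e^{-2\imath(N+1)k}\,\frac{\zeta-e^{\imath k}}{\zeta-e^{-\imath k}}\right)^l+\Oo(\Gamma)\right].
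$$
Both $\Gamma_0$ and the constant in the error term depend only on $\nu$ and $\tau_0$.
\end{theo}

Thus the optimal bounds are $f_N^\pm(E)=\frac{\sin k}\pi\,[\sum_{l\in\ZZ}(\pm1)^le^{-3l^2t/4}+\Oo(\Gamma)]$. As $t\to\infty$ and $\Gamma\to0$, the averaged density approaches the semicircle law, uniformly in the tail.

\vspace{.2cm}

\noindent{\bf Proof.} The formula respects the symmetry used above, so let $k<\frac\pi2$. For small $\Gamma_0$, $\lambda$ is small and $k\geq\lambda^{2/3}$. Hence \eqref{eq-param} and \eqref{eq-smooth} hold with $b=0$. Decompose
$$
\tfrac12X^2=\sum_{|j|\leq2}L_j\;,\qquad L_j=e^{2\imath j\theta}(\alpha_j\partial^2+\beta_j\partial)\;,\qquad L_0=\tfrac3{16}\,\partial^2\;,
$$
with constants $\alpha_j,\beta_j$. We remove the oscillating terms by the usual averaging transformation. Put
$$
\bar P=S\,e^{\epsilon^2L_0}\;,\qquad Y=\epsilon^2\sum_{j\neq0}\frac{L_j}{e^{-2\imath jk}-1}\;.
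$$
Then $\|Y\|_{s+2\to s}\leq C\Gamma$ and $YS-SY=\epsilon^2S(\frac12X^2-L_0)$. Consequently
\begin{align*}
P(1+Y)-(1+Y)\bar P\;=\;&S\,(Q-1-\tfrac12\epsilon^2X^2)+S\,(Q-1)Y\\
&-S\,(e^{\epsilon^2L_0}-1-\epsilon^2L_0)-YS\,(e^{\epsilon^2L_0}-1)\;.
\end{align*}
By Proposition \ref{prop-Sobolev} this has norm at most $C\epsilon^2\Gamma$ from $W^{s+4}$ to $W^s$. Telescoping shows that $\Delta_n=P^n-\bar P^n$ satisfies $\|\Delta_n\|_{s+4\to s}\leq C\Gamma$ for $n\epsilon^2\leq2\tau_0$. If also $n\epsilon^2\geq\tau_0/2$, split $n=n'+n''$ into nearly equal parts. Then $\Delta_n=P^{n'}\Delta_{n''}+\Delta_{n'}\bar P^{n''}$. By \eqref{eq-smooth} and its analogue for the heat semigroup, $\|\Delta_n\|_{-1\to1}\leq C\Gamma$.

Now write $N=n_1+\cdots+n_M$ with all $n_i\epsilon^2\in[\tau_0/2,2\tau_0]$. Then
$$
\Delta_N\delta_y\;=\;\sum_{i=1}^MP^{n_1+\cdots+n_{i-1}}\,\Delta_{n_i}\Bigl(\bar P^{n_{i+1}+\cdots+n_M}\delta_y-\frac1\pi\Bigr)\;,
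$$
because $\Delta_{n_i}$ annihilates constants. The bracket has $W^{-1}$-norm at most $Ce^{-c(M-i)}$, and $P$ is a contraction in the supremum norm. Hence $|\Delta_N\delta_y|\leq C\Gamma$ uniformly in $N$, that is,
\begin{equation}
\label{eq-LLT}
p_N(\theta,y)\;=\;\frac1\pi\sum_{l\in\ZZ}e^{-\frac34l^2t}\,e^{2\imath l(\theta+Nk-y)}+\Oo(\Gamma)\;.
\end{equation}
By \eqref{eq-coord}, $e^{-2\imath\theta}=(x-e^{\imath k})/(x-e^{-\imath k})$. This function is bounded and analytic in $\CC_+$, so integrating its powers against $\omega_\zeta$ evaluates them at $\zeta$. Proposition \ref{prop-kernel} now gives the formula. \hfill$\Box$

\section{Applications to the density of states and to spectral types}
\label{sec-applic}

The first application gives the bounds of \cite{Weg,HM} their correct order at weak disorder in dimension one. It makes no uniform claim in the Lifshitz region $|E|-2\gg\lambda^{4/3}$.

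\begin{proposi}
\label{prop-DOS}
The Anderson model on $\ell^2(\ZZ)$ with potential $\lambda v_n$ has a locally bounded density of states ${\cal D}_\lambda$ for every $\lambda>0$. Given $A>0$, there are $\lambda_0,c,C>0$ such that, for $\lambda\leq\lambda_0$ and almost all $|E|\leq2+A\lambda^{4/3}$,
$$
\frac{c}{\sqrt{|4-E^2|+\lambda^{4/3}}}\;\leq\;{\cal D}_\lambda(E)\;\leq\;\frac{C}{\sqrt{|4-E^2|+\lambda^{4/3}}}\;.
$$
Moreover, $\pi\sqrt{4-E^2}\;{\cal D}_\lambda(E)=1+\Oo(\Gamma)$ for almost all $E\in(-2,2)$ with $\Gamma<\Gamma_0$.
\end{proposi}

\noindent{\bf Proof.} The density of states measure is the averaged spectral measure of $|1\rangle$. Condition on the potential outside $\{1-N,\ldots,N\}$. The Green's function at site $1$ is $-1/(x_+-1/x_-)$, where
$$
x_+=\Tt_1^z\cdots\Tt_N^z\cdot\zeta_+(z)\;,\qquad x_-=\Tt_0^z\cdots\Tt_{1-N}^z\cdot\zeta_-(z)\;,
$$
and $\zeta_\pm$ come from the two tails. Replace $\zeta_\pm(z)$ by $\zeta_\pm(z+\imath\eta)$ as in \eqref{eq-weak}, and let $z=E$. Poles of Cauchy laws add under convolution. So $\frac1\pi$ times the imaginary part of the Green's function is the integral of the product of the densities of $X_+$ and $1/X_-$, where $X_\pm$ are Cauchy distributed with poles $x_\pm$. By \eqref{eq-coord}, $1/x(y)=x(-y-k)$ and $|x'(y)|=\sin k/\sin^2y$. As $x_+$ and $x_-$ are independent, the averaged regularized density equals (compare \cite{ST})
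$$
\frac1{\sin k}\int_0^\pi dy\;h_+(y)\,h_-(-y-k)\,\sin^2y\;,\qquad h_\pm(y)=\int\omega_{\zeta_\pm}(d\theta)\;p_N(\theta,y)\;.
$$
This lies between $\frac\pi{2\sin k}(\min p_N)^2$ and $\frac\pi{2\sin k}(\max p_N)^2$. These bounds depend neither on $\eta$ nor on the tails, so they pass to the density of states. The three claims now follow from \eqref{eq-kernel} with $n=N_0$, from \eqref{eq-twosided}, and from \eqref{eq-LLT} with $N\to\infty$. \hfill$\Box$

\vspace{.2cm}

The second application is a quantitative form of the stability of singular spectrum studied in \cite[Section 5]{dRMS}. For a given tail, let $\Sigma$ be the set of energies at which $m(E+\imath0)$ does not exist as a point of $\CC_+$.

\begin{proposi}
With the constants of {\rm Theorem \ref{theo-main}}, let $\lambda\leq\lambda_0$ and $N\geq5\tau_0\lambda^{-2}$. For every tail and every Borel set $I\subset[-2,2]$, the singular part of $\rho_v$ satisfies
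$$
c\int_{I\cap\Sigma}dE\;\kappa\;\leq\;\EE\,\rho_v^{\rm sing}(I)\;\leq\;C\int_{I\cap\Sigma}dE\;\kappa\;.
$$
\end{proposi}

\noindent{\bf Proof.} Outside $\Sigma$, the function \eqref{eq-Green} has a finite boundary value, so $\rho_v^{\rm sing}$ is carried by $\Sigma$. At almost every point of $\Sigma$ its boundary value is real, so the absolutely continuous part gives no weight to $\Sigma$. Hence $\EE\,\rho_v^{\rm sing}(I)=\rho_{\lambda,N}(I\cap\Sigma)$, and Theorem \ref{theo-main} applies. \hfill$\Box$

\end{document}
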